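\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\logit}{\mathrm{logit}\,}
\newcommand{\W}{\overline{W}}

\begin{document}

\title{Simulation-based Multinomial Logistic Regression\\ via Optimal Normal Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the powered-up multinomial logistic likelihood is an exact mixture of normals, jointly in all of its linear predictors, for any number of classes and any positive power. This extends the binary representation of Gramacy and Polson. The latent variables can be drawn exactly, with work linear in the number of classes, and given them the coefficient vectors of the classes are independent normals. For powers of at least one, the precision that they carry is within a universal factor of the least possible in any normal mixture. We also determine the best worst-case convergence rate of a Gibbs sampler built on a normal mixture, under a normal prior. If $\Lambda$ is the ratio of data to prior information, the optimal relaxation time has order $\Lambda/\log\Lambda$ for large $\Lambda$, whatever the numbers of classes, observations and predictors. For binary data we find its exact value, and the P\'olya--Gamma sampler attains it.
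\end{abstract}

\section{Introduction}
\label{sec:intro}

Much of Bayesian computation for logistic regression rests on writing the likelihood as a mixture of normals, so that the coefficients can be drawn in one block. Building on \citet{hh} and \citet{bks}, \citet{gp} [GP hereafter] proved in their Theorem 1 that, for every power $\kappa>0$,
\begin{equation}
(1+e^{-z})^{-\kappa}=\int_0^\infty\!\!\int_0^\infty \mathcal{N}\!\left(v;\,z+\tfrac12(1-\kappa)\lambda,\,\lambda\right)q_{1,\kappa}(\lambda)\,d\lambda\,dv,
\label{eq:gp}
\end{equation}
where $q_{1,\kappa}$ is a Polya density. They also gave a {\em pdf representation} without the outer integral, which \citet{psw} developed into the P\'olya--Gamma identity. We remove the restriction to two classes, and we determine how efficient a representation of this kind can be.

Specifically, consider responses $y_i\in[0,\infty)^C$ over $C\ge2$ classes, with totals $\kappa_i=\sum_k y_{ik}$ and linear predictors $\psi_i\in\R^C$, for $i=1,\dots,n$. The likelihood is
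\begin{equation}
\prod_{i=1}^n e^{y_i^\top\psi_i}\,S(\psi_i)^{-\kappa_i},\qquad S(\psi)=\sum_{k=1}^C e^{\psi_k}.
\label{eq:lik}
\end{equation}
Real $y_{ik}$ are allowed, so this covers single labels, multinomial counts and the powered-up likelihoods used in annealing.

Existing exact normal augmentations of (\ref{eq:lik}) treat one class at a time, conditionally on the others (\citealp{hh}; GP; \citealp{psw,zens}). Joint normal updates have been obtained by approximating the error distribution \citep{ff}, or by changing the link function \citep{linderman,galy}. The gamma augmentation of \citet{fisher} separates the classes, but its conditionals are not normal. We know of no exact joint representation for $C\geq3$.

Our first result supplies one [Theorem \ref{thm:rep}]. A multinomial draw is a round of independent coin tosses, one per class, conditioned on showing exactly one head. We augment with the rejected rounds, an idea used for other models by \citet{rao}. The coins are centered at a common level, as in the variational bound of \citet{bouchard}. The key step is to make this level random in a way that keeps the expected number of rounds below $4\kappa$, for all $C$ and $\psi$. No other normal mixture carries appreciably less latent precision [Theorem \ref{thm:opt}].

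We then turn to convergence. For binary data, \citet{choi} proved that the P\'olya--Gamma sampler is uniformly ergodic. \citet{lee} bounded its mixing time from a warm start by a quantity linear in a ratio $\Lambda$ of data to prior information, and \citet{az} give sharp linear bounds, up to logarithms, for the probit. In the other direction, \citet{jspd} showed that an imbalanced sample of size $n$ forces a relaxation time of order at least $\sqrt n/(\log n)^{5.5}$. We compute the worst-case relaxation time exactly for binary data. It is asymptotic to $\Lambda/(2\log\Lambda)$, and no normal mixture does better. A second multinomial representation [Theorem \ref{thm:alt}] matches it up to a universal constant for every $C$ [Theorem \ref{thm:rate}].

Section \ref{sec:mix} develops the representations and their optimality. Section \ref{sec:inf} gives the Gibbs sampler and its rates, and Section \ref{sec:app} applies them to imbalanced data. Section \ref{sec:discuss} lists what remains open.

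\section{Multinomial logistic regression via normal mixtures}
\label{sec:mix}

A {\em representation} of a function $f:\R^d\to(0,\infty)$ is an identity
\begin{equation}
f(\psi)=\int\exp\left\{m_\xi^\top\psi-\tfrac12\psi^\top W_\xi\psi\right\}q(d\xi),
\label{eq:def}
\end{equation}
where $q$ is a $\sigma$-finite measure and each $W_\xi$ is positive semidefinite. Dividing by $f(\psi)$ gives the law of the latent $\xi$ given $\psi$. We call $\W(\psi)=\E\{W_\xi|\psi\}$ the {\em latent precision}. A small $\W$ lets a Gibbs sampler take long steps. Eq.~(\ref{eq:gp}) is one example, with $W_\xi=1/\lambda$.

Our building block is the pdf representation of GP, in the form given by \citet{psw}. For $b>0$ and real $a$,
\begin{equation}
\frac{e^{az}}{(1+e^z)^b}=2^{-b}e^{(a-b/2)z}\int_0^\infty e^{-\omega z^2/2}\,\PG(d\omega;b,0).
\label{eq:pg}
\end{equation}
Given $z$, the latent $\omega$ has the P\'olya--Gamma law $\PG(b,z)$, whose mean is $b\,h(z)$, where
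\[
h(z)=\frac{\tanh(z/2)}{2z},\qquad h(0)=\frac14.
\]
The function $h$ is even, decreases in $|z|$, and is at most $\min\{1/4,1/(2|z|)\}$. Its reciprocal is $2$-Lipschitz, because $x\coth x$ has derivative in $[0,1]$ for $x>0$.

Representations combine by three rules.
\begin{itemize}
\item[(R1)] In a product the latent precisions add. Substituting $X\psi+c$ for the argument replaces $\W$ by $X^\top\W X$.
\item[(R2)] In a sum or integral $f=\int f_a\,da$, the latent precision is the average of those of the $f_a$, with weights $f_a(\psi)/f(\psi)$.
\item[(R3)] Suppose $f(\psi)=\int F(\psi,u)\,du$, where $F$ has a representation jointly in $(\psi,u)$. Integrating $u$ out of each kernel gives a representation of $f$ with $t^\top\W t\le\E\{(t,c)^\top W_\xi(t,c)\,|\,\psi\}$ for all vectors $t$ and real $c$.
\end{itemize}
The first two are immediate. For (R3), finiteness of $f$ forces $(W_\xi)_{uu}>0$ almost everywhere. The integrated kernel is then normal, and its quadratic form is the Schur complement $\min_c\,(t,c)^\top W_\xi(t,c)$.

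\subsection{Hierarchical representation of the multinomial logistic}
\label{sec:hier}

Drop the index $i$. The factor $e^{y^\top\psi}$ only shifts $m_\xi$, so it is enough to represent $S^{-\kappa}$. Write $p_k=e^{\psi_k}/S$ for the class probabilities. For a real level $u$, put
\[
r_k=e^{\psi_k-u},\qquad s=\sum_k r_k=Se^{-u},\qquad D=\prod_k(1+r_k).
\]
If $C$ independent coins have odds $r_1,\dots,r_C$, then $s/D$ is the probability of exactly one head. Below, $\delta_{kl}$ is the Kronecker delta and $(\kappa)_j=\kappa(\kappa+1)\cdots(\kappa+j-1)$.

\begin{theorem}
\label{thm:rep}
For every $C\ge2$, $\kappa>0$ and $\psi\in\R^C$,
\begin{equation}
S^{-\kappa}=\sum_{l,l'=1}^C 2(2-\delta_{ll'})\sum_{j=0}^\infty\frac{(\kappa)_j}{j!}\sum_{A_1,\dots,A_j}\int_\R e^{-\kappa u}\prod_{k=1}^C\frac{e^{a_k(\psi_k-u)}}{(1+e^{\psi_k-u})^{b_k}}\,du,
\label{eq:main}
\end{equation}
where each $A_\nu$ runs over the subsets of $\{1,\dots,C\}$ whose size is not one, and
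\[
a_k=\delta_{kl}+\delta_{kl'}+\#\{\nu:k\in A_\nu\},\qquad b_k=\kappa+j+2+\delta_{kl}.
\]
Applying Eq.~(\ref{eq:pg}) to each factor gives a representation with $W_\xi=\mathrm{diag}(\omega_1,\dots,\omega_C)$, and
\begin{equation}
\E\{\omega_k|\psi\}\le(6\kappa+5)\,h(\log p_k),\qquad k=1,\dots,C.
\label{eq:upper}
\end{equation}
\end{theorem}

\begin{proof}
Both $F_1=1/D$ and $F_2=(1+2s)/D^2$ tend to $0$ as $u\to-\infty$ and to $1$ as $u\to\infty$. Since $dr_k/du=-r_k$,
\begin{equation}
F_1'=\frac1D\sum_l\frac{r_l}{1+r_l},\qquad
F_2'=\frac2{D^2}\sum_l\frac{r_l(2s-r_l)}{1+r_l}=\sum_{l,l'}\frac{2(2-\delta_{ll'})\,r_lr_{l'}}{(1+r_l)D^2}.
\label{eq:F}
\end{equation}
Hence both are distribution functions in $u$, and
\begin{equation}
(D/s)\,F_2'\le4F_1'.
\label{eq:four}
\end{equation}
Let $r_A=\prod_{k\in A}r_k$. Expanding the product gives $D=s+\sum_{|A|\ne1}r_A$. The negative binomial series then yields
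\begin{equation}
s^{-\kappa}=D^{-\kappa}\Big(1-\sum_{|A|\neq1}\frac{r_A}{D}\Big)^{-\kappa}
=\sum_{j=0}^\infty\frac{(\kappa)_j}{j!}\sum_{A_1,\dots,A_j}\frac{r_{A_1}\cdots r_{A_j}}{D^{\kappa+j}}.
\label{eq:nb}
\end{equation}
Now $S^{-\kappa}=\int e^{-\kappa u}s^{-\kappa}F_2'\,du$, because $e^{-\kappa u}s^{-\kappa}=S^{-\kappa}$ for every $u$. Substituting (\ref{eq:F}) and (\ref{eq:nb}), whose terms are all positive, proves (\ref{eq:main}).

Given $\psi$, the level $u$ has density $F_2'$. Given $u$ as well, $j$ is negative binomial with $\E\{\kappa+j\,|\,u,\psi\}=\kappa D/s$. Since $b_k\le\kappa+j+3$, Eq.~(\ref{eq:four}) gives
\[
\E\{\omega_k|\psi\}\le\int h(\psi_k-u)\,(3\,dF_2+4\kappa\,dF_1).
\]
We have $|\log p_k|\le|\psi_k-u|+\log_+s$, because $\psi_k-u=\log p_k+\log s$ and $\log p_k\le0$. The Lipschitz property of $1/h$ and the bound $h\le1/4$ therefore give
\[
h(\psi_k-u)\le h(\log p_k)\left(1+\tfrac12\log_+s\right).
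\]
Finally, $s$ decreases in $u$ and $D\ge1+s$. So the event $\{s>x\}$ has probability at most $1/(1+x)$ under $F_1$, and at most $(1+2x)/(1+x)^2$ under $F_2$. Integrating against $dx/x$ over $x>1$ shows that $\log_+s$ has mean at most $\log2$ and $\log 2+\frac12$, respectively. This proves (\ref{eq:upper}), since $4(1+\frac12\log2)<6$ and $3(\frac54+\frac12\log2)<5$.
\end{proof}

Each sum in Eq.~(\ref{eq:main}) corresponds to an elementary random draw.

\begin{corollary}
\label{cor:draw}
Given $\psi$, the latents may be drawn exactly as follows.
\begin{enumerate}
\item For each class $k$, draw two independent standard logistic variables and add $\psi_k$ to both. Let $u$ be the second largest of the $2C$ values, $l$ its class, and $l'$ the class of the largest.
\item Draw $j$ with probability $\frac{(\kappa)_j}{j!}(s/D)^\kappa(1-s/D)^j$. Toss rounds of $C$ coins with odds $r_k$, and let $A_1,\dots,A_j$ be the sets of heads in the first $j$ rounds that do not show exactly one head.
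\item Draw $\omega_k\sim\PG(b_k,\psi_k-u)$ independently for $k=1,\dots,C$.
\end{enumerate}
The expected number of rounds is at most $4\kappa$, and $\E\{b_k|\psi\}\le4\kappa+3$.
\end{corollary}

\begin{proof}
A value from class $k$ exceeds $u$ with probability $r_k/(1+r_k)$, and has density $r_k/(1+r_k)^2$ at $u$. There are $2(2-\delta_{ll'})$ ordered pairs of distinct values from classes $l$ and $l'$. So $(u,l,l')$ has the density displayed in (\ref{eq:F}). Steps 2 and 3 are read off from (\ref{eq:nb}) and (\ref{eq:pg}). Given $u$, the number of rounds has mean $\kappa D/s$, as does $\kappa+j$. Apply (\ref{eq:four}).
\end{proof}

Unlike in Eq.~(\ref{eq:pg}), the linear term $m_\xi$ is random. This cannot be avoided when $C\ge3$. A constant $m_\xi$ would make $\log S(\psi)-\log S(-\psi)$ linear, whereas along a coordinate axis its slope is $2/C$ at the origin and $1$ at infinity.

\subsection{Optimality of the latent precision}
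\label{sec:opt}

The curvature $h(z)$ is the smallest possible for a tangent quadratic bound on the binary log likelihood \citep{jj,deleeuw,anceschi}. The next lemma carries this fact over to normal mixtures, and controls the lower tail of the precision as well as its mean. Square brackets denote second divided differences.

\begin{lemma}
\label{lem:holder}
Take any representation of $f$, a point $\psi$ and a direction $t$. Put $\ell(\theta)=-\log f(\psi+\theta t)$ and $w=t^\top W_\xi t$. For all $\theta_1,\theta_2>0$,
\[
\E\{e^{-\theta_1\theta_2w/2}\,|\,\psi\}\le\exp\{-\theta_1\theta_2\,\ell[-\theta_1,0,\theta_2]\}.
\]
In particular, $\E\{w|\psi\}\ge2\ell[-\theta_1,0,\theta_2]$. If $\ell''\ge c$ everywhere, then $w\ge c$ almost surely.
\end{lemma}

\begin{proof}
With $\alpha=t^\top(m_\xi-W_\xi\psi)$, Eq.~(\ref{eq:def}) says that $\E\{e^{\theta\alpha-\theta^2w/2}|\psi\}=e^{\ell(0)-\ell(\theta)}$. Apply H\"older's inequality to the cases $\theta=-\theta_1$ and $\theta=\theta_2$, with weights $\theta_2/(\theta_1+\theta_2)$ and $\theta_1/(\theta_1+\theta_2)$. The terms in $\alpha$ cancel, leaving the first claim. The second follows from Jensen's inequality. For the third, note that $\E\{e^{-\theta_1\theta_2(w-c)/2}|\psi\}\le1$, and let $\theta_1\theta_2\to\infty$.
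\end{proof}

For $\ell(\theta)=\log(1+e^{z+\theta})$ with $z>0$, we have
\begin{equation}
2\ell[-2z,0,\theta_2]\to h(z)\qquad\text{as }\theta_2\downarrow0.
\label{eq:dd}
\end{equation}
Indeed, up to an affine function, $\ell(\theta)$ equals $\log\cosh\{(z+\theta)/2\}$. This takes equal values at $-2z$ and $0$, and has slope $\frac12\tanh(z/2)$ at $0$.

\begin{theorem}
\label{thm:opt}
Every representation of $S^{-\kappa}$ satisfies
\begin{equation}
\W_{kk}(\psi)\ge\kappa\,h(\logit p_k)\qquad\text{for all $k$ and $\psi$}.
\label{eq:floor}
\end{equation}
For $\kappa\ge1$, the representation of Theorem \ref{thm:rep} is within a factor $11$ of this bound for every class with $p_k\le1/2$. With $u$ integrated out, it satisfies $\mathrm{tr}\,\W(\psi)\le22\sum_k\kappa\,h(\logit p_k)$ for all $\psi$.
\end{theorem}

\begin{proof}
Along the $k$th axis, $\ell(\theta)=\kappa\log(1+e^{z+\theta})$ plus a constant, where $z=\logit p_k$. Lemma \ref{lem:holder} and Eq.~(\ref{eq:dd}) give (\ref{eq:floor}) for $z>0$. The case $z<0$ is symmetric, and for $z=0$ we let $\theta_1,\theta_2\to0$.

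If $p_k\le1/2$, then $|\logit p_k|\le|\log p_k|$, so the factor $11$ follows from (\ref{eq:upper}). Jointly in $(\psi,u)$, the kernels in Theorem \ref{thm:rep} have quadratic form $\sum_k\omega_k(t_k-c)^2$. By (R3), integrating out $u$ gives
\begin{equation}
t^\top\W t\le(6\kappa+5)\sum_k h(\log p_k)(t_k-c)^2\qquad\text{for every real }c.
\label{eq:coll}
\end{equation}
Take $c=t_{k^*}$, where $k^*$ is a most probable class. The resulting form has trace $2(6\kappa+5)\sum_{k\ne k^*}h(\log p_k)$, and $p_k\le1/2$ for $k\ne k^*$.
\end{proof}

The right side of (\ref{eq:floor}) is the latent precision of a class-by-class P\'olya--Gamma update. So treating all classes jointly costs only a constant factor in total precision.

\subsubsection*{An alternative representation}

Theorem \ref{thm:opt} concerns the diagonal of $\W$. Some other directions are still handled poorly, for instance moving a few probable classes together against very many improbable ones. The true curvature is $\kappa H$, where
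\[
H(\psi)=\nabla^2\log S=\mathrm{diag}(p)-pp^\top.
\]
The next result makes the latent precision small in every direction in which $H$ is very small.

\begin{theorem}
\label{thm:alt}
For every $C\ge2$, $\kappa\ge1$ and $G\ge1$ there is a representation of $S^{-\kappa}$ with
\[
\W(\psi)\preceq\kappa\left(\frac{280}{G}\,I+6e^{48G}H(\psi)\right)\qquad\text{for all }\psi.
\]
\end{theorem}

The construction [Appendix \ref{sec:proof}] uses a noisy copy of $\psi$ to decide which classes to compare with one another. Its constants are crude, but they do not depend on $C$.

\section{Simulation-based multinomial regression}
\label{sec:inf}

We first give the conditionals that result from Theorem \ref{thm:rep}, and then the convergence rates for all of the representations.

\subsection{Posterior conditionals}

Let $\psi_{ik}=x_i^\top\beta^{(k)}$, with independent priors $\beta^{(k)}\sim\mathcal N(0,Q_k^{-1})$. Given $\beta$, draw the latents of each observation by Corollary \ref{cor:draw}. Given the latents, Eqs.~(\ref{eq:lik}), (\ref{eq:pg}) and (\ref{eq:main}) show that the vectors $\beta^{(k)}$ are independent $\mathcal N(\tilde\beta_k,V_k)$, with
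\[
V_k^{-1}=Q_k+\sum_i\omega_{ik}x_ix_i^\top,\qquad
\tilde\beta_k=V_k\sum_i\left(y_{ik}+a_{ik}-\tfrac12b_{ik}+\omega_{ik}u_i\right)x_i.
\]
The classes can therefore be updated in parallel. A baseline constraint $\beta^{(C)}=0$ just omits the last update. Under the lasso prior, $Q_k$ is a diagonal matrix of latent scales, which is updated as in GP.

\subsection{Gibbs sampling and rates of convergence}

More generally, let $\psi_i=X_i\beta$ for $C\times d$ matrices $X_i$, with prior $\beta\sim\mathcal N(\mu,Q^{-1})$. The posterior $\pi\propto e^{-U}$ has $\nabla^2U=Q+\sum_i\kappa_iX_i^\top H(\psi_i)X_i$. Define
\[
\Lambda=\lambda_{\max}\Big(Q^{-1}\sum_i\kappa_iX_i^\top X_i\Big),
\]
and assume $\Lambda>0$. In the model above with all $Q_k=Q_0$, this is $\lambda_{\max}(Q_0^{-1}\sum_i\kappa_ix_ix_i^\top)$, which does not involve $C$.

Any representation of $\pi$, whether or not it factorizes over observations, defines a {\em normal mixture sampler}. It alternates between drawing $\xi|\beta$ and $\beta|\xi\sim\mathcal N(W_\xi^{-1}m_\xi,W_\xi^{-1})$. Let $\tau$ be its relaxation time, the reciprocal of the spectral gap of the $\beta$ chain. By \citet{lwk},
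\begin{equation}
1-\frac1\tau=\sup_\varphi\frac{\Var\,\E\{\varphi(\beta)|\xi\}}{\Var\,\varphi(\beta)}=\sup_\varphi\frac{\Var\,\E\{\varphi(\xi)|\beta\}}{\Var\,\varphi(\xi)},
\label{eq:lwk}
\end{equation}
and the $\chi^2$ distance to $\pi$ contracts by a factor of at most $(1-1/\tau)^2$ per iteration.

\citet{sahu} showed that, under a normal approximation, such a sampler converges at the rate of the corresponding EM algorithm. The following is a non-asymptotic version.

\begin{lemma}
\label{lem:gap}
If $\tau_0\geq1$ and a representation of $\pi$ has $\W(\beta)\preceq\tau_0\nabla^2U(\beta)$ for all $\beta$, then $\tau\le\tau_0$.
\end{lemma}

\begin{proof}
Let $q_\pm$ be the densities of $\xi$ given $\beta_\pm=\beta\pm\Delta/2$. Their affinity $\rho=\int\sqrt{q_+q_-}\,dq$ satisfies, by Eq.~(\ref{eq:def}) and Jensen's inequality,
\[
\rho=\frac{\pi(\beta)\,\E\{e^{-\Delta^\top W_\xi\Delta/8}|\beta\}}{\sqrt{\pi(\beta_+)\pi(\beta_-)}}
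\ge\exp\left\{-\tfrac18(\tau_0-1)\Delta^\top\nabla^2U(\beta)\Delta+o(|\Delta|^2)\right\},
\]
locally uniformly in $\beta$. In particular, the law of $\xi$ is continuous in $\beta$ in total variation. Take a bounded $\varphi(\xi)$ and put $\Gamma(\beta)=\E\{\varphi|\beta\}$. Factor $q_+-q_-$ as $(\sqrt{q_+}-\sqrt{q_-})(\sqrt{q_+}+\sqrt{q_-})$ and use Cauchy--Schwarz to get
\[
|\Gamma(\beta_+)-\Gamma(\beta_-)|\le\sqrt{2(1-\rho)}\,\sum_\pm\E\{(\varphi-\Gamma(\beta))^2|\beta_\pm\}^{1/2}.
\]
Thus $\Gamma$ is locally Lipschitz. Letting $\Delta\to0$ along each direction shows that, almost everywhere,
\[
\nabla\Gamma^\top(\nabla^2U)^{-1}\nabla\Gamma\le(\tau_0-1)\Var(\varphi|\beta).
\]
The inequality of \citet{bl}, valid when $\nabla^2U\succ0$, states that $\Var\,\Gamma\le\E\{\nabla\Gamma^\top(\nabla^2U)^{-1}\nabla\Gamma\}$ under $\pi$. Hence $\Var\,\Gamma\le(\tau_0-1)(\Var\,\varphi-\Var\,\Gamma)$. Bounded functions are dense in $L^2$, so (\ref{eq:lwk}) gives $\tau\le\tau_0$.
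\end{proof}

With $g(z)=e^z/(1+e^z)^2$, define
\[
\tau^*(\Lambda)=\sup_{z\in\R}\frac{1+\Lambda h(z)}{1+\Lambda g(z)}\ \ge1.
\]

\begin{theorem}
\label{thm:rate}
We have $\tau^*(\Lambda)\sim\Lambda/(2\log\Lambda)$ as $\Lambda\to\infty$. Moreover:
\begin{itemize}
\item[(i)] For $C=2$ with baseline $\psi_{i2}=0$, and any $\kappa_i>0$, the sampler based on Eq.~(\ref{eq:pg}) has $\tau\le\tau^*(\Lambda)$.
\item[(ii)] For any $C$ and any $\kappa_i\ge1$, the sampler based on Theorem \ref{thm:rep} has $\tau\le1+3\Lambda$. The one based on Theorem \ref{thm:alt}, with $G=\max\{1,(\log\Lambda)/96\}$, has $\tau\le K\tau^*(\Lambda)$ for a universal constant $K$.
\item[(iii)] For every $C\ge2$, $\Lambda>0$ and $\epsilon>0$, there is a problem with these values of $C$ and $\Lambda$ for which every normal mixture sampler has $\tau\ge\tau^*(\Lambda)-\epsilon$. It has $\kappa_i=1$ and $\psi_{iC}=0$.
\end{itemize}
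\end{theorem}

\begin{proof}
Fix $\delta\in(0,1)$. For $|z|\le(1-\delta)\log\Lambda$, the ratio defining $\tau^*$ is at most $h(z)/g(z)=\sinh(z)/z\le\Lambda^{1-\delta}$. For larger $|z|$ it is at most $1+\Lambda/\{2(1-\delta)\log\Lambda\}$. The choice $z=\log\Lambda+\log\log\Lambda$ gives the matching lower bound.

(i) By definition, $h(z)\le\tau^*g(z)+(\tau^*-1)/\Lambda$ for all $z$. Writing $\psi_{i1}=x_i^\top\beta$,
\[
\W=Q+\sum_i\kappa_ih(\psi_{i1})x_ix_i^\top\preceq\tau^*Q+\tau^*\sum_i\kappa_ig(\psi_{i1})x_ix_i^\top=\tau^*\nabla^2U,
\]
and Lemma \ref{lem:gap} applies.

(ii) Eq.~(\ref{eq:upper}) and (R1) give $\W\preceq Q+3\sum_i\kappa_iX_i^\top X_i\preceq(1+3\Lambda)\nabla^2U$. In the same way, Theorem \ref{thm:alt} gives $\W\preceq\max\{1+280\Lambda/G,\,6e^{48G}\}\nabla^2U$. For the stated $G$, this factor is bounded when $\Lambda\le e^{96}$, and is $O(\Lambda/\log\Lambda)$ otherwise. Apply Lemma \ref{lem:gap}.

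(iii) Take $d=1$, $Q=n/\Lambda$ and $\psi_i=(\beta,0,\dots,0)$, with all $n$ labels in class $C$. Then $U=nV$, where
\[
V(\beta)=\frac{(\beta-\mu)^2}{2\Lambda}+\log(e^\beta+C-1).
\]
Fix $z>0$, and choose $\mu$ so that $V$ is minimized at $\beta_0=z+\log(C-1)$. By Laplace's method, $\pi$ concentrates at $\beta_0$ as $n\to\infty$, and $n\Var\,\beta\to1/\{\Lambda^{-1}+g(z)\}$.

Now take any representation of $\pi$. Lemma \ref{lem:holder} gives $W_\xi\ge n/\Lambda$ almost surely. Put $w_0=\Lambda^{-1}+h(z)$ and $\theta_1=2z$, and fix $0<\eta<w_0/2$. By (\ref{eq:dd}) and continuity, there are $\theta_2>0$ and a neighborhood $J$ of $\beta_0$ on which $2V[\beta-\theta_1,\beta,\beta+\theta_2]\ge w_0-\eta$. Lemma \ref{lem:holder} and Markov's inequality give
\[
\mP\{W_\xi\le n(w_0-2\eta)\,|\,\beta\}\le e^{-n\eta\theta_1\theta_2/2},\qquad\beta\in J.
\]
Consequently,
\[
n\,\E\{1/W_\xi\}\le\frac1{w_0-2\eta}+\Lambda\left\{\pi(J^c)+e^{-n\eta\theta_1\theta_2/2}\right\},
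\]
and the right side does not depend on the representation. Taking $\varphi(\beta)=\beta$ in (\ref{eq:lwk}) gives $\tau\ge\Var\,\beta/\E\{1/W_\xi\}$. Let $n\to\infty$ and then $\eta\to0$. Finally, take the supremum over $z>0$, which is $\tau^*(\Lambda)$ because $h$ and $g$ are even and continuous.
\end{proof}

Parts (i) and (iii) show that the pdf representation of GP is exactly minimax for binary data. Parts (ii) and (iii) give the minimax order for every number of classes.

\section{Application to imbalanced binomial data}
\label{sec:app}

\citet{jspd} consider one success in $n$ trials, with log odds $\beta\sim\mathcal N(0,\sigma^2)$ and $\sigma^2$ fixed. Their bound for the P\'olya--Gamma sampler is $\tau\gtrsim\sqrt n/(\log n)^{5.5}$. The true exponent of $n$ is one, and no other normal mixture can reduce it.

\begin{corollary}
In this model, as $n\to\infty$, every normal mixture sampler has $\tau\gtrsim n/(\log n)^2$. The P\'olya--Gamma sampler has $\tau\lesssim n/\log n$. The constants depend only on $\sigma^2$.
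\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm:rate}(i) with $\Lambda=n\sigma^2$. For the lower bound, $U=\beta^2/(2\sigma^2)-\beta+n\log(1+e^\beta)$ has its minimizer in $(-\log n,0)$ when $n>2$. Since $U''\ge\sigma^{-2}$, the distance of $\beta$ from the minimizer is stochastically smaller than $|\mathcal N(0,\sigma^2)|$. So $\E|\beta|=O(\log n)$ and $\pi(|\beta|>2\log n)=o(1/n)$. Using $\E U'=0$,
\[
\E U''\le\sigma^{-2}+n\,\E\frac{e^\beta}{1+e^\beta}=\sigma^{-2}+1-\sigma^{-2}\E\beta=O(\log n).
\]
The Cram\'er--Rao inequality gives $\Var\,\beta\ge1/\E U''\gtrsim1/\log n$.

Put $\theta=4\log n$. We have $\beta_+\le\log(1+e^\beta)\le\beta_++\log2$, where $\beta_+=\max\{\beta,0\}$. For $|\beta|\le\theta/2$ and large $n$, it follows that
\[
2U[\beta-\theta,\beta,\beta+\theta]\ge\frac{n(\theta-|\beta|-2\log2)}{\theta^2}\ge\frac n{4\theta}.
\]
Lemma \ref{lem:holder} gives $\mP\{W_\xi\le n/(8\theta)|\beta\}\le e^{-n\theta/16}$ for such $\beta$, and $W_\xi\ge\sigma^{-2}$ always. Thus $\E\{1/W_\xi\}=O(\log n/n)$, and we conclude from $\tau\ge\Var\,\beta/\E\{1/W_\xi\}$.
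\end{proof}

\section{Discussion and extension}
\label{sec:discuss}

The normal mixture representation of the powered-up logistic extends to any number of classes, with latents that are simple to draw. Its efficiency is essentially the best that this approach allows. The slow mixing seen with imbalanced data is therefore a property of two-block normal mixture samplers in general, and a remedy has to add moves of some other kind.

Several questions remain. Theorem \ref{thm:rep} is exact for all $\kappa>0$, but for $C\ge3$ we prove optimality only when $\kappa\ge1$. The sampler that we propose for use is the one in Corollary \ref{cor:draw}, and our bound for it exceeds the minimax rate by a factor of order $\log\Lambda$. Theorem \ref{thm:alt} removes that factor, but its constants are too large to be of practical use, and it is tuned to $\Lambda$. We have not compared the samplers numerically.

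Our rates concern the spectral gap. The binary bounds of \citet{lee} depend more mildly on the starting distribution than those that follow from a gap alone. The rates also assume a normal prior. Under the lasso prior the sampler remains valid, but Lemma \ref{lem:gap} does not apply; see \citet{cui} for bounds in the binary case.

\appendix

\section{Construction of the alternative representation}
\label{sec:proof}

We prove Theorem \ref{thm:alt}, first for $\kappa=1$. For a set $B$ of classes, write $S_B=\sum_{k\in B}e^{\psi_k}$ and $p(B)=S_B/S$. With $\bar t=\sum_kp_kt_k$, recall that
\[
t^\top Ht=\sum_kp_k(t_k-\bar t)^2=\sum_{k<l}p_kp_l(t_k-t_l)^2.
\]
We use $e^{-G}\le1/(eG)$ repeatedly. We describe two representations of $1/S$. Each satisfies $\W\preceq6I$ everywhere, and each satisfies
\begin{equation}
\W\preceq\frac8G\,I+3e^{48G}H
\label{eq:good}
\end{equation}
under a suitable condition on $\psi$. We then choose between them at random.

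\subsubsection*{The plain representation}

This is the one in Eq.~(\ref{eq:coll}) with $\kappa=1$. Taking $c=0$ shows that $\W\preceq3I$. Suppose that
\begin{equation}
\text{some set $B$ has } p(B)\ge e^{-14G},\text{ and } p_l\le e^{-16G}\text{ for all }l\in B.
\label{eq:plain}
\end{equation}
Averaging the inequality $\bar t^2\le2(t_l-\bar t)^2+2t_l^2$ over $l\in B$, with weights $p_l/p(B)$, gives
\[
\bar t^2\le2e^{14G}\,t^\top Ht+2e^{-2G}|t|^2.
\]
Also $h(\log p_k)\le1/(2G)+e^Gp_k/4$, as is seen by comparing $p_k$ with $e^{-G}$. So Eq.~(\ref{eq:coll}) with $c=0$ gives
\[
t^\top\W t\le\frac{11}{2G}|t|^2+\frac{11}4e^G\left(t^\top Ht+\bar t^2\right).
\]
Together these imply (\ref{eq:good}).

\subsubsection*{The split representation}

Fix a nonempty set $T$ of classes and a real number $v$. Put
\[
M=(e^v+S_T)\prod_{l\notin T}(1+e^{\psi_l-v}),\qquad R=M-S.
\]
Every term of $S$ appears in the expansion of $M$. Hence $R$ is a positive combination of exponentials of linear functions, and it has a representation with $W_\xi=0$. Now write
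\[
\frac1S=\frac1M\left(1+\frac RS\right).
\]
Represent each factor $(1+e^{\psi_l-v})^{-1}$ of $1/M$ by (\ref{eq:pg}). Use the plain representation for $1/(e^v+S_T)$, regarding $v$ as an extra class with a fixed predictor, and also for the $1/S$ on the right. The second summand has weight $1-S/M$. By (R1) and (R2), for every $c$,
\[
t^\top\W t\le\sum_{l\notin T}h(\psi_l-v)t_l^2+\frac{11}4\sum_{k\in T}(t_k-c)^2+11\,h\!\left(\log\frac{e^v}{e^v+S_T}\right)c^2+3\left(1-\frac SM\right)|t|^2.
\]
Taking $c=0$ shows that $\W\preceq6I$. Suppose now that
\begin{equation}
p_k\ge e^{-24G}\text{ for all }k\in T,\qquad S_{T^c}\le e^{v-G},\qquad S\ge e^{v+G}.
\label{eq:split}
\end{equation}
Then $e^v+S_T\ge S\ge e^{v+G}$, so every value of $h$ above is at most $1/(2G)$. Furthermore,
\[
\frac SM\ge\frac{S_T}{e^v+S_T}\left(1-e^{-v}S_{T^c}\right)\ge1-2e^{-G}.
\]
Choose $c=t_{k_0}$ for some $k_0\in T$. The first condition in (\ref{eq:split}) gives $\sum_{k\in T}(t_k-c)^2\le e^{48G}t^\top Ht$, and (\ref{eq:good}) follows.

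\subsubsection*{Choosing between them}

Introduce a latent vector $Z$ through the identity
\[
\frac1S=\int\mathcal N\!\left(Z;\psi,\tfrac G{50}I\right)\frac1S\,dZ.
\]
Given $\psi$, this $Z$ is $\mathcal N(\psi,GI/50)$, and its density contributes $50I/G$ to $\W$. Let $\hat S$, $\hat S_B$ and $\hat p$ be defined like $S$, $S_B$ and $p$, with $Z$ in place of $\psi$. Set
\[
T=\{k:\hat p_k\ge e^{-20G}\},\qquad v=\log\hat S-3G.
\]
For the factor $1/S$ under the integral, use the split representation if $\hat p(T^c)<e^{-10G}$, in which case $T$ is nonempty. Otherwise use the plain one.

Call class $k$ {\em bad} if $|Z_k-\psi_k|>G$. For $Y\sim\mathcal N(0,G/50)$,
\[
\E\{(1+e^Y)1_{|Y|>G}\}\le2e^{-49G}\,\E e^{50|Y|}\le4e^{-24G}.
\]
By Markov's inequality, the event
\[
\mathcal E=\Big\{\sum_{k\ \mathrm{bad}}(e^{\psi_k}+e^{Z_k})\le e^{-23G}S\Big\}
\]
has probability at least $1-4e^{-G}$. On $\mathcal E$, every set $B$ satisfies
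\[
\hat S_B\le e^GS_B+e^{-23G}S,\qquad S_B\le e^G\hat S_B+e^{-23G}S.
\]
Taking $B$ to be all classes gives $e^{-2G}\le\hat S/S\le e^{2G}$. Therefore $\hat p(B)\le e^{3G}p(B)+e^{-21G}$, and likewise with $p$ and $\hat p$ exchanged. It follows that, for $0\le m\le20$,
\begin{equation}
\text{if one of $p(B),\hat p(B)$ is at least $e^{-mG}$, the other is at least $e^{-(m+4)G}$.}
\label{eq:transfer}
\end{equation}

Suppose that $\mathcal E$ holds and the plain representation is used. Then (\ref{eq:transfer}) gives (\ref{eq:plain}) with $B=T^c$. Suppose instead that $\mathcal E$ holds and the split representation is used. Then (\ref{eq:transfer}) gives $p_k\ge e^{-24G}$ on $T$ and $p(T^c)\le e^{-6G}$. Hence $S_{T^c}\le e^{-4G}\hat S=e^{v-G}$ and $S\ge e^{-2G}\hat S=e^{v+G}$, which is (\ref{eq:split}). Thus (\ref{eq:good}) holds on $\mathcal E$, and the bound $6I$ holds off it. By (R1) and (R2),
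\begin{equation}
\W\preceq\left(\frac{50}G+\frac8G+24e^{-G}\right)I+3e^{48G}H\preceq\frac{70}G\,I+3e^{48G}H.
\label{eq:one}
\end{equation}

\subsubsection*{General powers}

For $\kappa\ge1$, let $N=\lfloor\kappa\rfloor+1$, so that $\kappa<N\le2\kappa$. The beta integral gives
\[
S^{-\kappa}=\frac1{\mathrm B(\kappa,N-\kappa)}\int_\R e^{(N-\kappa)v}(e^v+S)^{-N}\,dv.
\]
Represent each of the $N$ factors $(e^v+S)^{-1}$ as in (\ref{eq:one}), with $C+1$ classes and predictors $(\psi,v)$. Then integrate out $v$ by (R3), with $c=\bar t$. The vector $(t,\bar t)$ has squared norm at most $2|t|^2$. Its variance under the $C+1$ class probabilities is at most its mean squared deviation from $\bar t$, which is at most $t^\top Ht$. So $\W\preceq N(140I/G+3e^{48G}H)$, and Theorem \ref{thm:alt} follows. \hfill$\square$

\end{document}
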